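\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LREC}{\mathsf{LREC}_=}
\newcommand{\LI}{\mathsf{LREC}_=^\infty}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\CL}{\mathsf{CLog}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\PSP}{\mathrm{PSP}}
\newcommand{\REACH}{\mathrm{REACH}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\src}{\mathtt{s}}
\newcommand{\tgt}{\mathtt{t}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Separating LREC from LFP with Nearly Optimal Bounds}
\author{Claude}
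\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic $\LREC$ adds to counting logic a form of recursion that can be evaluated in logarithmic space. Dawar and Ferreira Santos showed that it cannot define the path systems problem. We prove that a sentence of rank $k$ and iteration-degree $q$ which defines this problem on structures of size up to $n$ has $kq\ge n^{1-o(1)}$. Either parameter can be made constant if the other is linear. For directed reachability and bounded nesting depth we obtain a bound that is tight up to constant factors: it is necessary and sufficient that $k$ or $q$ be of order $\log n$. Both lower bounds hold non-uniformly. They extend to a model of choiceless computation with hereditarily finite sets, in which Savitch's theorem is therefore optimal.
\end{abstract}

\section{Introduction}

On ordered structures, logarithmic space is captured by deterministic transitive closure logic~\cite{Imm87}. The search for a logic that does the same without an order led Grohe, Gru{\ss}ien, Hernich and Laubner~\cite{GGHL} to $\LREC$. Its recursion operator contracts the connected components of one definable graph and then recurses along the edges of another. A numerical resource, divided at each step by the in-degree, keeps the recursion in check. The logic captures logarithmic space on trees and interval graphs. Gr\"adel and Schalth\"ofer~\cite{GS} later introduced a stronger logic $\CL$, based on the hereditarily finite sets of choiceless polynomial time~\cite{BGS}.

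Dawar and Ferreira Santos~\cite{DF} proved that $\LREC$ does not contain the fixed-point logic $\LFP$, since it cannot express the path systems problem $\PSP$. They measure a sentence by its \emph{rank} $k$, which counts nested bound variables, and its \emph{iteration-degree} $q$, which limits the resource to $(n+1)^q$ on structures of size $n$. Their instances are built on binary trees of height about $k^4q$, so their argument gives $k^4q=\Omega(\log n)$. Van Bergerem, Grohe, Kiefer and Oeljeklaus~\cite{BGKO} then translated each fixed sentence of $\LREC$ into counting logic of quantifier depth $O(\log n)$. This makes lower bounds on quantifier depth~\cite{Imm81,BN} applicable. It cannot exclude directed reachability, which has definitions of logarithmic depth.

In this paper we determine how far $\LREC$ is from expressing these problems. For $\PSP$ we prove (Theorem~\ref{thm:psp}) that, for $q\ge1$,
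\[ kq=\Omega\bigl(n/(\log^2 n\,\log\log n)\bigr). \]
Rank $O(n/\log n)$ suffices with $q=1$, and $q=O(n)$ suffices with constant rank. So the bound is optimal at both ends up to polylogarithmic factors. For directed reachability, a special case of $\PSP$, we prove (Theorem~\ref{thm:reach}) that sentences of bounded nesting depth need $k+q=\Omega(\log n)$. Here either parameter alone suffices at order $\log n$.

Because these bounds allow the rank to grow, they carry over to computations with hereditarily finite sets (Corollary~\ref{cor:cs}). Sets with polylogarithmically many atoms do not suffice for $\PSP$, however complicated they are otherwise. Reachability needs space $\Theta(\log^2n)$, matching Savitch's algorithm~\cite{Sav}. Bounds of about this order were known for other restricted models: jumping automata~\cite{CR}, monotone switching networks~\cite{Pot} and symmetric formulas~\cite{HR}.

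The proof for $\PSP$ keeps the linear instances and offset functions of~\cite{DF}, which belong to the tradition of~\cite{Imm81,CFI}. We replace the game of~\cite{DF} by one parameter of a linear system, a version of the energy barrier of a code~\cite{BT}. We then make this parameter nearly linear by a recursion patterned on the pebbling lower bound of Paul, Tarjan and Celoni~\cite{PTC}. The proof for reachability alternates two constructions. The first defeats undirected connectivity by following a path back and forth, an idea used for symmetric Datalog by Egri, Larose and Tesson~\cite{ELT}. The second defeats the recursion using the symmetries of a product of permutations, which also underlie the work of He and Rossman~\cite{HR}.

\section{Preliminaries}

Structures are finite and have relation and constant symbols. Logarithms are to base two.

\subsection{The Logic}

A \emph{labelled semi-graph} is a finite set of nodes with two binary relations $E$ and $\sim$ and a label $C(x)\subseteq\mathbb N$ for each node $x$. Let $\cong$ be the equivalence relation generated by $\sim$, and $[x]$ the class of $x$. For classes $u,v$, write $u\to v$ if an $E$-edge leads from a member of $u$ to a member of $v$. Let $\deg v$ be the number of classes $u$ with $u\to v$, and let $C(u)$ be the union of the labels in $u$. Following~\cite{GGHL}, we let $\val(u,0)$ be false and, for $\ell>0$,
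\[ \val(u,\ell)\iff \bigl|\{v: u\to v\text{ and }\val(v,\lfloor(\ell-1)/\deg v\rfloor)\}\bigr|\in C(u). \]
The logic $\LREC$ extends first-order logic with counting by an operator for $\val$ on definable semi-graphs. We work with a non-uniform version, in which an arbitrary set of states takes the place of the number variables.

\begin{definition}
The logic $\LI$ contains the atomic formulas and is closed under negation, arbitrary conjunctions with finitely many free variables, and the following \emph{operators}. An operator of \emph{width} $c\ge1$ consists of
\begin{itemize}
\item a finite set of states, each with an arity between $0$ and $c$;
\item formulas $\phi^E_{pp'}(\vec x,\vec y)$, $\phi^\sim_{pp'}(\vec x,\vec y)$ and $\phi^C_{pj}(\vec x)$ for all states $p,p'$ and $j\in\mathbb N$, where the lengths of $\vec x,\vec y$ are the arities of $p,p'$, and further free variables are allowed as parameters;
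\item a state $p_0$, a tuple $\vec z$ of variables or constants of its arity, and an integer $\ell\ge0$.
\end{itemize}
In a structure, the nodes are the pairs $(p,\vec a)$ with $\vec a$ a tuple of the arity of $p$. The formulas define $E$, $\sim$ and the condition $j\in C(p,\vec a)$. The operator is true if $\val([(p_0,\vec z)],\ell)$ holds.
\end{definition}

Atomic formulas have \emph{rank} and \emph{depth} $0$, and Boolean combinations take suprema. An operator of width $c$ adds $2c$ to the supremum of the ranks of its formulas, and $1$ to that of their depths. A formula has \emph{resource length} $r$ if all its integers $\ell$ are less than $2^r$. We always take $r\ge2$. The number of states is not restricted.

The counting quantifier $\exists^{=j}x\,\phi$ is an operator of width $1$ with $\ell=2$: join a root labelled $\{j\}$ to all elements satisfying $\phi$, and label these $\{0\}$. On structures of a given size we can eliminate the number variables of an $\LREC$ formula. Those in nodes become states, and quantification over the others becomes a Boolean combination. Thus, on structures of size at most $n$, an $\LREC$ sentence of rank $k\ge1$ and iteration-degree $q\ge1$ in the sense of~\cite{DF} is equivalent to an $\LI$ sentence of rank at most $2k$ and resource length $O(q\log n)$. This remains true with arbitrary numerical predicates. From now on, formulas are those of $\LI$.

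\subsection{Path Systems and Reachability}

A path system has a unary relation $S$, a ternary relation $R$ and a constant $\tgt$. Its \emph{derivable} elements form the least set that includes $S$ and contains $z$ whenever it contains $a,b$ with $R(a,b,z)$. The problem $\PSP$ asks whether $\tgt$ is derivable. The problem $\REACH$ asks whether a directed graph has a path from a constant $\src$ to a constant $\tgt$. We first record the upper bounds that we aim to match.

\begin{proposition}\label{prop:upper}
On structures of size at most $n$, there are sentences of depth $1$ defining
\begin{enumerate}
\item $\PSP$ with rank $O(n/\log n)$ and $r=2$, and with rank $O(1)$ and $r=O(n\log n)$;
\item $\REACH$ with rank $O(\log n)$ and $r=2$, and with rank $O(1)$ and $r=O(\log^2n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the reversible pebble game on an acyclic graph, a pebble may be placed on or removed from a vertex whose predecessors all carry pebbles. With $n$ vertices and in-degree at most two, any vertex can be pebbled using $c=O(n/\log n)$ pebbles~\cite{DT,Chan}. On a path, $c=O(\log n)$ suffices~\cite{Ben}.

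Take as nodes the tuples of length at most $c$. Put $x\sim y$ if the set of entries of $y$ is that of $x$, possibly with one more element which is in $S$ or follows by $R$ from entries of $x$. The class of the empty tuple contains only tuples of derivable elements. By pebbling a derivation, we see that every derivable element occurs in one of them. Label the tuples containing $\tgt$ by $\{0\}$ and the others by $\emptyset$, and take $\ell=1$. The same construction works for $\REACH$.

For the bounds with constant rank, note that labels can express disjunction and conjunction over out-neighbours. If in-degrees are at most $2n$, a resource of $(4n)^h$ suffices for such a monotone recursion of height $h$. For $\PSP$, go from $z$ to the pairs $(a,b)$ with $R(a,b,z)$ and from there to $a$ and $b$, so that $h\le2n$. For $\REACH$, use Savitch's recursion from $(i,a,b)$ through $(i,a,z,b)$ to $(i-1,a,z)$ and $(i-1,z,b)$, so that $h=O(\log n)$.
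\end{proof}

These sentences can also be written in $\LREC$ itself, with number variables for the states.

\section{Offsets and Barriers}

\subsection{Structures}

Let $V$ be a finite ordered set of \emph{variables}. A \emph{form} is a vector in $\F^V$, written as a sum of variables. We identify $\F^Y$ with the forms supported in $Y\subseteq V$. A \emph{triangular system} has one \emph{equation} for each $v\in V$. This is either the form $v$ or a form $v+u+u'$, where $u,u'$ are distinct and precede $v$.

The associated structure $\mathcal P$ has universe $V\times\F$. An equation $v$ puts $(v,0)$ in $S$. An equation $v+u+u'$ puts all triples $((u,a),(u',a'),(v,a+a'))$ in $R$. The derivable elements are exactly those of $V\times\{0\}$. We treat the target $\tgt$ as a free variable.

An \emph{offset} $\rho\in\F^V$ acts on the universe by $(v,a)\mapsto(v,a+\rho(v))$. Orthogonality between offsets and forms refers to the standard pairing. We write $V(\vec a)$ for the set of first components of a tuple $\vec a$.

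\begin{definition}
For $X\subseteq V$, the \emph{$X$-weight} of a form is the number of its variables outside $X$. The \emph{barrier} $b_X(\lambda)$ is the least $B$ such that $\lambda$ can be reached from $0$ by adding one equation at a time, with all forms on the way, including $\lambda$, of $X$-weight at most $B$.
\end{definition}

Equations may be added repeatedly. We use three simple facts.
\begin{itemize}
\item[(F1)] If $X\subseteq Y$, then $b_X(\lambda)\le b_Y(\lambda)+|Y\setminus X|$.
\item[(F2)] If $\lambda$ is reached from $0$ by adding forms with $b_X\le B$, and all partial sums have $X$-weight at most $K$, then $b_X(\lambda)\le B+K$.
\item[(F3)] If $U$ is a space of forms and $\rho\perp U\cap\F^Y$, then some offset orthogonal to $U$ agrees with $\rho$ on $Y$.
\end{itemize}
For (F2), expand each added form into its own sequence of equations. Fact (F3) is the identity $(U\cap\F^Y)^\perp=U^\perp+(\F^Y)^\perp$.

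\subsection{Invariance}

We show that a formula can detect an offset only through a form of small barrier. For the next three lemmas, fix an operator of width $c$, values $\vec a$ in $\mathcal P$ for its free variables, and a set $X\supseteq V(\vec a)$. Weights and barriers are taken relative to $X$.

Take the disjoint union of the semi-graphs that the operator defines for the tuples $\rho\vec a$, as $\rho$ varies. A node is then a triple $x=(p,\vec b,\rho\vec a)$, and we put $V(x)=X\cup V(\vec b)$. Offsets act on nodes, and we call the orbits \emph{shapes}. The set $V(x)$ depends only on the shape, and $|V(x)\setminus X|\le c$.

Let $W_B(Y)$ be the span of the forms in $\F^Y$ of barrier at most $B$. A function or relation $F$ on nodes is \emph{$B$-invariant} if
\[ F(\rho x_1,\dots,\rho x_m)=F(x_1,\dots,x_m)\quad\text{whenever }\rho\perp W_B(V(x_1)\cup\dots\cup V(x_m)). \]
Increasing $B$ or adding unused arguments preserves invariance.

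\begin{lemma}\label{lem:sum}
If a real-valued function $F(\vec x,\vec y)$ of $m$ nodes in all is $B$-invariant, then $\sum_{\vec y}F(\vec x,\vec y)$ is $(B+mc)$-invariant.
\end{lemma}
\begin{proof}
Fix $\vec x$ and the shapes of $\vec y$. Let $Y$ be the union of the sets $V(x_i)$, and $Z$ the union of $Y$ and the sets $V(y_i)$. By (F2), all forms in $W_B(Z)$ have barrier at most $B+mc$. So by (F3), any $\rho\perp W_{B+mc}(Y)$ agrees on $Y$ with some $\sigma\perp W_B(Z)$. This $\sigma$ permutes the tuples $\vec y$ of the chosen shapes, and $F(\rho\vec x,\sigma\vec y)=F(\vec x,\vec y)$. Now sum over the shapes.
\end{proof}

\begin{lemma}\label{lem:path}
If $\sim$ is $B$-invariant, then $\cong$ is $(B+4c)$-invariant.
\end{lemma}
\begin{proof}
Let $x_0,\dots,x_t$ be a path in the symmetric closure of $\sim$. Put $Y=V(x_0)\cup V(x_t)$ and $Y_i=Y\cup V(x_i)$, and let $\rho\perp W_{B+4c}(Y)$. Define $U_{t+1}=0$ and, for $i=t,\dots,1$,
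\[ U_i=(U_{i+1}\cap\F^{Y_i})+W_B(Y_{i-1}\cup Y_i). \]
By downward induction, each form in $U_i$ is reached from $0$ by adding forms of barrier at most $B$, with partial sums of weight at most $4c$. Indeed, we build the first summand and then add the generators of the second, staying within $Y_{i-1}\cup Y_i$. So (F2) gives $\rho\perp U_1\cap\F^{Y_0}$.

Start with $\rho_0=\rho$ and use (F3) to choose, in turn, offsets $\rho_i\perp U_i$ agreeing with $\rho_{i-1}$ on $Y_{i-1}$. Then $\rho_ix_i$ is adjacent to $\rho_ix_{i-1}=\rho_{i-1}x_{i-1}$. All the $\rho_i$ agree with $\rho$ on $Y$, so $\rho x_0\cong\rho x_t$. The converse implication follows because $\rho$ acts as an involution.
\end{proof}

The next lemma is the main step. It shows that the recursion gains on the barrier only when the resource is halved, however many steps of in-degree one it takes in between.

\begin{lemma}\label{lem:double}
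Suppose that $x\cong y$, $[x]\to[y]$, $|[x]|$, $C([x])$ and $\deg[x]$ are $B$-invariant, and so is $\val([x],\ell)$ for each $\ell<2^i$. Then $\val([x],\ell)$ is $(B+2c)$-invariant for each $\ell<2^{i+1}$.
\end{lemma}
\begin{proof}
Write $W$ for $W_B$ and define
\[ H(x)=\{\rho\perp W(V(x)):\rho x\cong x\},\qquad M(x)=H(x)^\perp. \]
By the invariance of $\cong$, the set $H(x)$ is a subspace, and $H(\rho x)=H(x)$ for $\rho\perp W(V(x))$. It contains all offsets that vanish on $V(x)$. Hence $W(V(x))\subseteq M(x)\subseteq\F^{V(x)}$.

Call two forms \emph{linked} if one is reached from the other by adding forms of barrier at most $B$, with weight at most $2c$ throughout. In particular, if $|Z\setminus X|\le2c$, then two forms in $\F^Z$ that differ by an element of $W(Z)$ are linked. Let
\[ U(x)=\{\lambda\in M(x):\ \mu\text{ and }\mu+\lambda\text{ are linked for all }\mu\in M(x)\}. \]
This is a subspace, as being linked is transitive. It depends only on $M(x)$ and contains $W(V(x))$. Taking $\mu=0$ and using (F2), we get $U(x)\subseteq W_{B+2c}(V(x))$. So it suffices to prove, by induction on $\ell<2^{i+1}$, that
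\begin{equation}\label{eq:ind}
\val([\rho x],\ell)=\val([x],\ell)\quad\text{whenever }\rho\perp U(x).
\end{equation}

The case $\ell=0$ is trivial, so fix $x$, $\rho$ and $\ell>0$. Fix also a shape, and put $Z=V(x)\cup V(y)$ for $y$ of this shape. Let $U_y=U(y)$ if $[x]\to[y]$ and $\deg[y]=1$, and let $U_y=0$ otherwise. We claim that
\begin{equation}\label{eq:incl}
M(x)\cap(W(Z)+U_y)\subseteq U(x).
\end{equation}
This is immediate if $U_y=0$. Otherwise $[x]$ is the only in-neighbour of $[y]$. For $\sigma\in H(y)\cap W(Z)^\perp$ we have $[\sigma x]\to[\sigma y]=[y]$, and so $\sigma\in H(x)$. Taking orthogonal complements gives $M(x)\subseteq M(y)+W(Z)$. Now let $\lambda$ be in the left side of~\eqref{eq:incl} and let $\mu\in M(x)$. Modulo $W(Z)$, we have $\lambda\equiv\lambda'$ and $\mu\equiv\mu'$ for some $\lambda'\in U(y)$ and $\mu'\in M(y)$. In the sequence
\[ \mu,\quad \mu',\quad \mu'+\lambda',\quad \mu+\lambda \]
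each form is linked to the next. This proves~\eqref{eq:incl}.

By~\eqref{eq:incl}, $\rho\in H(x)+(W(Z)+U_y)^\perp$. So there is an offset $\sigma_y\in\rho+H(x)$ orthogonal to $W(Z)+U_y$. The group $N=H(x)\cap W(Z)^\perp$ acts on our shape, and by invariance $U_y$ is constant on its orbits. Choose $\sigma_y$ to be constant on the orbits as well. All the $\sigma_y$ lie in one coset of $N$, so $y\mapsto\sigma_yy$ is a permutation of the shape.

This permutation preserves $|[y]|$ and $\deg[y]$. As $\sigma_yx\cong\rho x$, we have $[x]\to[y]$ if, and only if, $[\rho x]\to[\sigma_yy]$. For these $y$ it also preserves $\val([y],\ell')$, where $\ell'=\lfloor(\ell-1)/\deg[y]\rfloor$. If $\deg[y]=1$, this is~\eqref{eq:ind} for $\ell-1$. Otherwise $\ell'<2^i$ and the hypothesis of the lemma applies.

The number of true out-neighbours of $[x]$ is the sum of $1/|[y]|$ over all $y$ with $[x]\to[y]$ and $\val([y],\ell')$. Summing shape by shape, we obtain the same number for $[\rho x]$. Since $C([\rho x])=C([x])$, this proves~\eqref{eq:ind}.
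\end{proof}

\begin{theorem}\label{thm:barrier}
Let $\phi$ have rank at most $k$ and resource length $r$, and let $X\supseteq V(\vec a)$. If $\rho$ is orthogonal to all $\lambda\in\F^X$ with $b_X(\lambda)\le4kr$, then $\mathcal P\models\phi[\vec a]$ if, and only if, $\mathcal P\models\phi[\rho\vec a]$.
\end{theorem}
\begin{proof}
We use induction on $\phi$. An equation supported in $X$ has $b_X=0$, which settles atomic formulas. Boolean combinations are immediate.

For an operator of width $c$, put $B=4(k-2c)r+2c$. Apply the induction hypothesis to its formulas, with $V(x)\cup V(y)$ or $V(x)$ in place of $X$. By (F1), $E$, $\sim$ and $C$ are $B$-invariant. So $\cong$ is $(B+4c)$-invariant. By Lemma~\ref{lem:sum}, $|[x]|$, $C([x])$ and $[x]\to[y]$ are $(B+8c)$-invariant. Then $\deg[y]$, which is the sum of $1/|[x]|$ over all $x$ with $[x]\to[y]$, is $(B+10c)$-invariant. Starting from $\ell=0$, we apply Lemma~\ref{lem:double} $r$ times. It follows that $\val([x],\ell)$ is $(B+10c+2cr)$-invariant for $\ell<2^r$. This bound is at most $4kr$ because $r\ge2$, and the initial node has $V(x)=X$.
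\end{proof}

\section{The Lower Bound for PSP}

It remains to construct a small triangular system with a variable of large barrier. It is easier to describe its transpose.

A \emph{circuit} is a directed acyclic graph whose vertices are \emph{inputs}, which have no predecessors, and \emph{gates}. An \emph{assignment} gives a bit to every vertex. A gate is \emph{faulty} if its bit is not the sum modulo $2$ of the bits of its predecessors. An assignment is determined by its inputs and its faulty gates. The vector of faults depends linearly on the assignment.

We write $|z|$ for Hamming weight. Fix $0<\eps\le1/20$ so small that, for all $N$, at most $2^{N/20}$ vectors in $\F^{4N}$ have weight at most $3\eps N$.

\begin{lemma}\label{lem:hash}
There is a constant $\Delta\ge2$ with the following property. For every set of at most $2^{N/10}$ vectors in $\F^{4N}$, each of weight at least $\eps N/4$, there is an $N\times4N$ matrix with at most $\Delta$ ones per column that maps each of them to a vector of weight at least $N/4$.
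\end{lemma}
\begin{proof}
For each column, mark $\Delta$ independently chosen random rows. A given set of at least $\eps N/4$ columns has no mark in a given set of at least $N/10$ rows with probability at most $0.9^{\Delta\eps N/4}$. There are at most $2^{5N}$ such pairs of sets. So for large $\Delta$ we can fix a marking in which any such set of columns has marks in at least $0.9N$ rows.

Put independent random bits in the marked positions and zeros elsewhere. The image of a vector from our set has at least $0.9N$ independent uniform coordinates. By Hoeffding's inequality, its weight is below $N/4$ with probability at most $e^{-0.08N}<2^{-N/10}$. A union bound completes the proof.
\end{proof}

Fix a large integer $J$. Let $w=\lceil c_0\log J\rceil\ge40$ for a sufficiently large constant $c_0$, and let $N_j=2^jw$. In a circuit with designated output gates, call a sequence of assignments \emph{$j$-slow} if each has fewer than $2^j$ faults, and consecutive ones differ on at most $\eps N_j$ inputs and at most $\eps N_j$ outputs.

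\begin{lemma}\label{lem:slow}
For $0\le j\le J$ there is a circuit $C_j$ with $2N_j$ inputs, at most $N_j$ outputs and $O(2^jw(w+j))$ gates, such that any two assignments in a $j$-slow sequence differ on at most $\eps N_j/2$ inputs. Out-degrees are at most $\Delta$ at inputs, $0$ at outputs, and at most $3\Delta$ elsewhere.
\end{lemma}
\begin{proof}
For $j=0$, take a $w\times2w$ matrix that maps every nonzero vector of weight at most $\eps w$ to one of weight greater than $\eps w$. A random matrix fails with probability at most $2^{w/10-w}$. Compute it with $O(w^2)$ gates and out-degree at most two. A $0$-slow sequence has no faults, so its inputs never change.

Given $C_j$, put $N=N_j$. The circuit $C_{j+1}$ has inputs $z\in\F^{4N}$ and four parts:
\begin{enumerate}
\item $N$ gates $x$ computing $Az$;
\item a copy $C'$ of $C_j$ with inputs $x$ and outputs $u'$;
\item a copy $C''$ of $C_j$ with inputs $(x,u')$ and outputs $u''$;
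\item $N$ output gates computing $A'(x,u',u'')$.
\end{enumerate}
Unused inputs of the copies and unused columns of $A'$ are deleted, which amounts to setting them to zero. The matrices $A$ and $A'$ come from Lemma~\ref{lem:hash}, so the bounds on size and out-degree hold.

We choose $A$ for the vectors with $\eps N<|z|\le3\eps N$. We choose $A'$ for the vectors $(x,u',u'')$ of weight at least $\eps N/4$ that occur in an assignment to the first three parts with $|z|\le2\eps N$ and fewer than $2^{j+2}$ faults. There are at most $2^{N/20}$ choices of $z$. Since $2^{j+2}=4N/w$, the number of choices of faults is at most $(O(w(w+J)))^{4N/w}$, which is at most $2^{N/20}$ for large $c_0$. So the lemma applies. Note also that
\begin{equation}\label{eq:margin}
N/4-2^{j+2}\ge N/4-N/10>2\eps N.
\end{equation}

Consider a $(j+1)$-slow sequence. The difference of any two of its assignments has fewer than $2^{j+2}$ faults. Consecutive assignments differ in fewer than $\eps N/4$ positions of $(x,u',u'')$. Otherwise, by the choice of $A'$ and~\eqref{eq:margin}, they would differ on more than $2\eps N$ outputs.

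Call a time \emph{good} if $C'$ has fewer than $2^j$ faults, and \emph{bad} otherwise. At bad times $C''$ has fewer than $2^j$ faults. A run of bad times is thus $j$-slow for $C''$, and within it any two values of $(x,u')$ are at distance at most $\eps N/2$. From one good time to the next, $(x,u')$ therefore changes in at most $\eps N$ positions. So the subsequence of good times is $j$-slow for $C'$, and on it any two values of $x$ are at distance at most $\eps N/2$. If there is a good time, every value of $x$ is within $3\eps N/4$ of its value at some good time. In all cases, any two values of $x$ are at distance at most $2\eps N$.

Suppose two values of $z$ were at distance greater than $\eps N$. As $z$ moves by at most $2\eps N$ per step, some two values would have distance in $(\eps N,3\eps N]$. By the choice of $A$ and~\eqref{eq:margin}, the corresponding values of $x$ would be at distance greater than $2\eps N$, a contradiction.
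\end{proof}

\begin{proposition}\label{prop:system}
There is a triangular system with $O(2^JJ\log J)$ variables and a variable $o$ with $b_\emptyset(o)\ge2^J/(3\Delta)$.
\end{proposition}
\begin{proof}
Turn the inputs of $C_J$ into gates by joining them in a directed path, and let $o$ be the first of them. Regard the gates as variables. For a gate $g$, let $e_g$ be the sum of $g$ and its successors. The faults of an assignment $y$ are then given by the form $\sum_g y(g)e_g$.

A passage from $0$ to the form $o$ that adds one $e_g$ at a time thus gives a sequence of assignments that changes one bit at a time. It starts at zero. It ends with $o$ as the only fault, so all $2N_J$ former inputs end at $1$. By Lemma~\ref{lem:slow}, it is not $J$-slow for $C_J$. Since $\eps N_J\ge1$, some form on the way has weight at least $2^J$.

Now split the equations. If $g$ has successors $h_1,\dots,h_t$, put $p_t=g$ and take new variables $p_0,\dots,p_{t-1}$. Use the equations $p_0$ and $p_i+p_{i-1}+h_i$ for $1\le i\le t$. This system is triangular when the gates are taken in reverse topological order. Substituting $h_1+\dots+h_i$ for each new variable $p_i$ sends every equation to $0$ or to some $e_g$. It multiplies weights by at most $3\Delta$, and the bound follows.
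\end{proof}

\begin{theorem}\label{thm:psp}
If a sentence of $\LI$ of rank $k$ and resource length $r$ defines $\PSP$ on structures of size at most $n$, then
\[ kr=\Omega\Bigl(\frac{n}{\log n\,\log\log n}\Bigr). \]
In particular, an $\LREC$ sentence of rank $k$ and iteration-degree $q\ge1$ that does so has $kq=\Omega(n/(\log^2n\log\log n))$.
\end{theorem}
\begin{proof}
Choose $J$ with $2^J=\Theta(n/(\log n\log\log n))$ such that the structure $\mathcal P$ of the system in Proposition~\ref{prop:system} has at most $n$ elements. The sentence distinguishes the targets $(o,0)$ and $(o,1)$. The only nonzero form supported in $\{o\}$ is $o$, so Theorem~\ref{thm:barrier} gives $b_{\{o\}}(o)\le4kr$. By (F1), $2^J/(3\Delta)\le4kr+1$.
\end{proof}

\section{Switches}

We turn to reachability. Here we build pairs of graphs that are indistinguishable in every context.

\begin{definition}
A \emph{switch} $\Sigma$ is a finite set of vertices, consisting of two \emph{ports} $\src,\tgt$ and an \emph{interior}, with two sets $E_0,E_1$ of directed edges. Every edge meets the interior, and none enters $\src$ or leaves $\tgt$. There is a path from $\src$ to $\tgt$ in $E_1$ but not in $E_0$.
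\end{definition}

Let $\A$ be a directed graph, possibly with constants and further relations. An \emph{occurrence} of $\Sigma$ with \emph{status} $b$ is a copy of its vertex set in $\A$ such that the edges meeting the interior are exactly those of $E_b$. We also require that no constant is interior, and that the further relations are invariant under all permutations of the interior. To \emph{toggle} the occurrence is to replace $E_b$ by $E_{1-b}$.

A \emph{query} is an isomorphism-invariant property of a structure and a tuple. We say that $\Sigma$ \emph{fools} a query if toggling an occurrence never changes its value at a tuple that avoids the interior. Every switch fools atomic formulas. The queries fooled by $\Sigma$ are closed under arbitrary Boolean combinations. We often use the following consequence of the definition.
\begin{itemize}
\item[(T)] Let $\Sigma$ fool $\phi$ and let $\pi$ permute the universe of $\A$. Suppose that $\pi\A$ can be turned into $\B$ by toggling occurrences of $\Sigma$ whose interiors avoid $\pi\vec a$. Then $\A\models\phi[\vec a]$ if, and only if, $\B\models\phi[\pi\vec a]$.
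\end{itemize}

\subsection{Pentagons}

The switch $P\Sigma$ has five \emph{blocks}, indexed by $i\in\mathbb Z_5$. Block $i$ consists of vertices $a_i,b_i$ and the interiors of two copies of $\Sigma$, one from $\src$ to $a_i$ and one from $b_i$ to $\tgt$. There are edges from $a_i$ to $b_{i-1}$ and $b_{i+1}$. The two copies in a block have the same status. In $E_1$ the blocks of status $1$ are $0$ and $1$, and in $E_0$ they are $0$ and $2$. A path from $\src$ to $\tgt$ exists exactly when two adjacent blocks have status $1$. So this is a switch, and $|P\Sigma|\le10|\Sigma|$. By (T), it fools every query that $\Sigma$ fools.

The iterate $P^h\Sigma$ contains $10^h$ \emph{basic} copies of $\Sigma$. We define a group $\Gamma_h$ of permutations of its interior. The group $\Gamma_0$ is trivial. The group $\Gamma_h$ is generated by the dihedral group $D_5$, moving the blocks by their natural identifications, and by $\Gamma_{h-1}$ acting separately in each of the ten copies of $P^{h-1}\Sigma$. It permutes the basic copies and preserves all edges outside them.

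Fix statuses $b,b'$. A map on a subset $X$ of the interior is \emph{legal} if it is the restriction of some $\gamma\in\Gamma_h$ with the following property: each basic copy whose interior meets $X$ has the same status in $E_b$ as its image has in $E_{b'}$. Suppose that $\A$ and $\B$ differ only in an occurrence of $P^h\Sigma$, of status $b$ and $b'$ respectively. Extend a legal map by the identity outside the interior. By (T), on its domain it preserves from $\A$ to $\B$ all queries fooled by $\Sigma$.

\subsection{Walks of Legal Maps}

A \emph{crossing} of an integer interval $[t',t'']$ is a sequence from $t'$ to $t''$ with steps $\pm1$, whose other terms lie strictly between $t'$ and $t''$. If $t'=t''$, it is a single term. We need the discrete mountain climbing lemma (see~\cite{GPY}), and include its proof.

\begin{lemma}\label{lem:climb}
Finitely many crossings of one interval can be traversed simultaneously from start to end, each moving one position forwards or backwards at every step, so that they always show the same integer.
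\end{lemma}
\begin{proof}
Assume $t'<t''$ and take two crossings. Consider the pairs of positions that show the same integer, and join two pairs if both positions differ by one. The initial and final pairs have degree $1$. Any other pair has the even degree $uu'+(2-u)(2-u')$, where $u,u'$ count the higher neighbours of its two positions. So a simple path joins the initial pair to the final pair. The integers it shows form a crossing, and we can continue with the next crossing.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $X_0,\dots,X_T$ be sets of at most $h$ interior vertices of $P^h\Sigma$, such that $X_0=X_T=\emptyset$ and consecutive sets differ in at most one vertex. Consider the pairs $(t,f)$ with $f$ legal on $X_t$. Join $(t,f)$ and $(t+1,f')$ by an undirected edge if $f$ and $f'$ agree on $X_t\cap X_{t+1}$. Then $(0,\emptyset)$ and $(T,\emptyset)$ are connected.
\end{lemma}
\begin{proof}
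We use induction on $h$, for all $b,b'$ at once. The case $h=0$ is trivial. Let $h\ge1$. Repeated sets do not affect connectivity, so assume that consecutive sets are distinct.

Call a time $t$ \emph{full at $i$} if $X_t$ consists of $h$ vertices of block $i$. Then $X_{t-1}$ and $X_{t+1}$ are proper subsets of $X_t$. For each $i$, fix a block $i^*$ whose status in $E_{b'}$ is that of $i$ in $E_b$. The natural map from block $i$ to block $i^*$ is legal, and its restrictions give a walk through the times $t-1,t,t+1$. Call these restrictions, and the empty maps at $0$ and $T$, \emph{standard}. It suffices to connect the standard maps at the two ends of each maximal interval $I=[t',t'']$ without a full time.

During $I$, each of the ten copies $K$ of $P^{h-1}\Sigma$ contains at most $h-1$ vertices of $X_t$ in its interior. Extend this sequence of subsets, one vertex at a time, so that it starts and ends with $\emptyset$. For each target status $\beta$, the induction hypothesis gives a walk of legal maps in $K$. Fix a part of it whose times form a crossing of $I$. If $\beta$ is the status of $K$ in $E_b$, use the walk of identity maps instead.

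Let $\delta\in D_5$. For each $i$ and each $K$ in block $i$, take the walk whose target status is that of block $\delta(i)$ in $E_{b'}$. Synchronise the ten walks by Lemma~\ref{lem:climb}, extend their maps by the identity on the vertices $a_i,b_i$, and follow them by $\delta$. This gives a walk $w_\delta$ of legal maps from time $t'$ to time $t''$.

If $t'-1$ is full at $i$, then $X_{t'}$ lies in block $i$. The first map of $w_\delta$ then depends only on $\delta(i)$, and it is standard when $\delta(i)=i^*$. Likewise, if $t''+1$ is full at $j$, the last map depends only on $\delta(j)$ and is standard when $\delta(j)=j^*$. If $t'=0$, $t''=T$ or $i=j$, a single walk $w_\delta$ therefore suffices. Otherwise $(\delta(i),\delta(j))$ ranges over all pairs $(u,u\pm(j-i))$ with $u\in\mathbb Z_5$. As edges between two copies of $\mathbb Z_5$, these pairs form a cycle of length ten. So the walks $w_\delta$, taken alternately forwards and backwards, connect the two standard maps.
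\end{proof}

\begin{proposition}\label{prop:pent}
\begin{enumerate}
\item If $\Sigma$ fools $\phi$, then $P\Sigma$ fools $\exists^{=j}y\,\phi$.
\item If $\Sigma$ fools the formulas defining $\sim$ in an operator of width at most $k$, then $P^{2k}\Sigma$ fools the relation $\cong$, as a query about the parameters and two nodes with given states.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), exchange blocks $1$ and $2$ and fix all other vertices. On each single interior vertex this bijection is legal for $b'=1-b$. So it matches the witnesses in the two structures.

For (2), let $x_0,\dots,x_m$ be a path in the symmetric closure of $\sim$ in $\A$, with its ends and the parameters outside the interior. Let $\B$ be the toggled structure and $Y_i$ the set of interior entries of $x_i$. Form a sequence of sets as follows. For each $i$, grow $Y_{i-1}$ to $Y_{i-1}\cup Y_i$ one vertex at a time, repeat that set once, and shrink it to $Y_i$. Attach $x_{i-1}$ to the times of the growing phase and $x_i$ to those of the shrinking phase.

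Apply Lemma~\ref{lem:walk}. To each pair $(t,f)$ associate the image under $f$ of the node attached to $t$. Adjacent pairs give either the same node, or nodes $f(x_{i-1})$ and $f(x_i)$ for one legal map $f$. In the latter case they are related by $\sim$ in $\B$, in one of the two directions. Hence $x_0\cong x_m$ in $\B$. The converse is symmetric.
\end{proof}

\section{The Lower Bound for Reachability}

Fix $k\ge1$, $r\ge2$ and a switch $\Sigma$. Put
\[ \Theta=P^{5k}\Sigma,\qquad g=\lceil\sqrt r\,\rceil,\qquad m=10k+8k\cdot4^g,\qquad L=2^{16k+1+g}. \]
The \emph{ladder} over $\Sigma$ is the following switch. It has vertices $(i,a)$ for $0\le i\le L$ and $1\le a\le m$, and we call $i$ the \emph{layer}. There are edges from $\src$ to $(0,1)$ and from $(L,1)$ to $\tgt$. For all $i\ge1$ and all $a,a'$ there is a copy of $\Theta$ from $(i-1,a)$ to $(i,a')$. In $E_1$ this copy has status $1$ exactly when $a'=a$. The same holds in $E_0$, except that for $i=L$ the condition is $a'=\tau(a)$, where $\tau$ transposes $1$ and $2$. The ladder has $2^{O(k+\sqrt r)}|\Sigma|$ vertices.

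\begin{lemma}\label{lem:ladder}
The ladder over $\Sigma$ fools every operator of width at most $k$, with $\ell<2^r$, whose defining formulas are fooled by $\Sigma$.
\end{lemma}
\begin{proof}
Let $\A$ contain an occurrence of the ladder with status $1$, and let $\B$ be the result of toggling it. Fix parameters and an initial node outside its interior.

\medskip\noindent\emph{Supports.}
The vertices $(i,a)$ with $0<i<L$ are \emph{joints}. A vertex \emph{touches} a joint $z$ if it equals $z$ or is interior to a copy of $\Theta$ with port $z$. Add this relation to both structures under a new symbol. The copies of $\Theta$ remain occurrences. A node touches $z$ if one of its entries does, so it touches at most $2k$ joints.

For a class $u$, let $\supp u$ be the set of joints touched by at least a quarter of the nodes in $u$. Then $|\supp u|\le8k$. Let $\Lambda(u)$ be the set of layers that meet $\supp u$. The switch $\Theta$ fools the following queries about nodes $x,y$ and vertices $z,z_1,\dots,z_j$:
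\begin{enumerate}
\item[(a)] $x\cong y$, \ $[x]\to[y]$, \ $j\in C([x])$, \ $\deg[x]=j$, \ $z\in\supp[x]$;
\item[(b)] some class $u$ with $u\to[y]$ has $z_1,\dots,z_j\in\supp u$.
\end{enumerate}
Indeed, $P^{2k}\Sigma$ fools $\cong$, the defining formulas and the touching relation. Counting nodes takes $k$ nested counting quantifiers and Boolean combinations. Each query above needs at most three nested counts of nodes: two for $[x]\to[y]$, and one more for the in-degree or for (b). So Proposition~\ref{prop:pent} applies.

A permutation of the joints within their layers extends to the whole universe. It moves each copy of $\Theta$ along with its ports and fixes everything else. Applied to $\A$ or $\B$, it changes only the statuses of copies of $\Theta$.

\medskip\noindent\emph{The cost of dropping a joint.}
We claim that, in either structure,
\begin{equation}\label{eq:cost}
u\to v\quad\text{implies}\quad \deg v\ge2^{g\,|\supp u\setminus\supp v|}.
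\end{equation}
Let $t=|\supp u\setminus\supp v|$. By averaging, some node $y\in v$ touches at most a quarter of these $t$ joints. Let $z_1,\dots,z_j$ be the others, so that $j\ge t/2$. Permutations within layers that fix the joints touched by $y$ send $(z_1,\dots,z_j)$ to at least $(m-10k)^j$ different tuples. They fix $y$ and every copy of $\Theta$ whose interior meets $y$. By (T), all these tuples satisfy (b). One in-neighbour of $v$ accounts for at most $(8k)^j$ of them. Hence $\deg v\ge4^{gj}\ge2^{gt}$.

\medskip\noindent\emph{Matching classes.}
For $0<i<L$, let $f_i$ exchange $(i',1)$ and $(i',2)$ for all $i\le i'<L$. The structure $f_i\A$ differs from $\B$ only in the four copies from $(i-1,1),(i-1,2)$ to $(i,1),(i,2)$. So $f_i$ preserves the queries in (a) for all joints $z$ and all nodes that touch neither $(i,1)$ nor $(i,2)$.

A class $u$ of $\A$ with $i\notin\Lambda(u)$ contains such a node $x$. Define $f_i(u)$ to be the class of $f_i(x)$ in $\B$. This is independent of $x$, and $\Lambda(f_i(u))=\Lambda(u)$. The same argument applies from $\B$ to $\A$. Thus $f_i$ is a bijection between the classes of the two structures with $i\notin\Lambda$, and it preserves edges, labels and in-degrees.

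If two consecutive layers of joints $i,i+1$ are both outside $\Lambda(u)$, some node of $u$ touches none of $(i,1),(i,2),(i+1,1),(i+1,2)$. The maps $f_i$ and $f_{i+1}$ agree on this node. So for a nonempty interval $I\subseteq[1,L-1]$ disjoint from $\Lambda(u)$, the class $f_i(u)$ is the same for all $i\in I$. Call it $f_I(u)$.

\medskip\noindent\emph{The recursion.}
For $\ell\ge1$, let
\[ \Phi(u,\ell)=16k+1-|\supp u|+(\log\ell)/g. \]
We prove by induction on $\ell$ that if $I\subseteq[1,L-1]$ is an interval disjoint from $\Lambda(u)$ with $|I|+1\ge2^{\Phi(u,\ell)}$, then
\begin{equation}\label{eq:val}
\val^{\A}(u,\ell)=\val^{\B}(f_I(u),\ell).
\end{equation}
Note that $|I|>8k$. For each set $\Lambda$ of at most $8k$ layers, choose a longest interval $I'$ in $I\setminus\Lambda$. It is nonempty, and $f_{I'}(u)=f_I(u)$. So $f_{I'}$ matches the out-neighbours $v$ of $u$ with $\Lambda(v)=\Lambda$ bijectively with those of $f_I(u)$.

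Matched classes receive the same resource $\ell'=\lfloor(\ell-1)/\deg v\rfloor$. If $\ell'=0$, both are false. Otherwise put $a=|\supp v\setminus\supp u|$ and $t=|\supp u\setminus\supp v|$. Then $|\supp v|=|\supp u|+a-t$, and~\eqref{eq:cost} gives $\log\ell'\le\log\ell-gt$. Hence $\Phi(v,\ell')\le\Phi(u,\ell)-a$. At most $a$ layers of $I$ are in $\Lambda$, so
\[ |I'|+1\ge\frac{|I|+1}{a+1}\ge2^{\Phi(u,\ell)-a}\ge2^{\Phi(v,\ell')}. \]
By induction the matched classes have the same value. Summing over $\Lambda$, we find that $u$ and $f_I(u)$ have equally many true out-neighbours. Their labels agree, and~\eqref{eq:val} follows.

Finally, let $u$ be the class of the initial node. We may assume $\ell\ge1$. Take a longest interval $I$ in $[1,L-1]\setminus\Lambda(u)$. Since $\log\ell<g^2$, we have $|I|+1\ge L/2^{|\supp u|}\ge2^{\Phi(u,\ell)}$. The initial node touches no joint and is fixed by every $f_i$. So $f_I(u)$ is its class in $\B$, and~\eqref{eq:val} proves the lemma.
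\end{proof}

\begin{theorem}\label{thm:reach}
If a sentence of $\LI$ of rank $k$, resource length $r$ and depth $d$ defines $\REACH$ on graphs with at most $n$ vertices, then
\[ d\,(k+\sqrt r)=\Omega(\log n). \]
In particular, for bounded depth, $k\log n+r=\Omega(\log^2n)$.
\end{theorem}
\begin{proof}
Let $\Sigma_0$ have a path of length two as $E_1$ and no edges in $E_0$. Let $\Sigma_{i+1}$ be the ladder over $\Sigma_i$. By Lemma~\ref{lem:ladder} and induction, $\Sigma_i$ fools all formulas of depth at most $i$, rank at most $k$ and resource length $r$. Our sentence therefore fails to distinguish the two graphs of $\Sigma_d$, with the ports as constants. Hence $n<|\Sigma_d|=2^{O(d(k+\sqrt r))}$.
\end{proof}

\section{Choiceless Space}

Since the rank is allowed to grow, our bounds also apply to logics whose variables hold sets. For a structure $\A$ with universe $A$ and integers $k,m\ge1$, let $\A^{k,m}$ be the following expansion. Its universe consists of the atoms $A$ and all hereditarily finite sets over $A$ that involve at most $k$ atoms and have a transitive closure of size at most $m$. It has the relations and constants of $\A$. It also has every relation that is invariant under all permutations of $A$, membership among them.

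\begin{definition}
Let $k(n)\ge1$ and $r(n)\ge2$ be nondecreasing. A class of structures is in $\CS(k,r)$ if there is a constant $c$ such that the following holds for each $n$. There are an integer $m$ and a sentence of rank at most $c$ and resource length $r(n)$ which, for $\A$ of size $n$, holds in $\A^{k(n),m}$ exactly when $\A$ is in the class.
\end{definition}

This model is generous. Set operations, comprehension and cardinality are definable in it as long as their values involve at most $k$ atoms. A definable function $f$ on such sets can be iterated any number of times, by putting $(i,x)\sim(i+1,f(x))$. Numbers and other data without atoms are free, since $m$ is arbitrary. If an atom takes $\log n$ bits to store, the natural measure of \emph{space} is $k\log n+r$. Every sentence of $\LREC$ uses space $O(\log n)$.

\begin{corollary}\label{cor:cs}
If $\PSP\in\CS(k,r)$, then $kr=\Omega(n/(\log n\log\log n))$. If $\REACH\in\CS(k,r)$, then $k\log n+r=\Omega(\log^2n)$, and space $O(\log^2n)$ suffices.
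\end{corollary}
\begin{proof}
Name each element of $\A^{k,m}$ by a \emph{template} and a tuple in $A^k$. A template is one of $k$ placeholders, or a hereditarily finite set over them with transitive closure of size at most $m$. The element named is obtained by substitution. There are finitely many templates. Once they are fixed, an invariant relation between named elements depends only on the equalities among the atoms. So every atomic formula over $\A^{k,m}$ becomes a formula of rank $0$ over $\A$.

Translate an operator of width $c$ into one of width $ck$ by putting the templates into the states. Enlarge $\sim$ so that it also relates any two names of the same node. The labelled graph of classes is unchanged. The rank is thus multiplied by $k$, while depth and resource length stay the same. Take a disjunction over the sizes up to $n$ and apply Theorems~\ref{thm:psp} and~\ref{thm:reach}. The upper bound is Proposition~\ref{prop:upper}, applied to the atoms.
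\end{proof}

\section{Conclusion}

With polynomial resource, the rank needed to define $\PSP$ is $n^{1-o(1)}$, and with constant rank so is the iteration-degree. For reachability at bounded depth, the threshold in each parameter is $\Theta(\log n)$.

Two quantitative questions remain. We do not know whether Theorem~\ref{thm:psp} is close to optimal when both parameters are large, for instance when $k$ and $r$ are near $\sqrt n$. We also do not know whether the dependence on the depth in Theorem~\ref{thm:reach} is needed. It is not needed for symmetric transitive closure logic with counting, where Proposition~\ref{prop:pent} alone gives rank $\Omega(\log n)$ at any depth.

Dawar and Ferreira Santos ask whether $\PSP$ is definable in $\CL$. That logic accounts for the size of sets more finely than our model does. By Corollary~\ref{cor:cs}, the answer is negative for every logic that embeds in $\CS(k,r)$ with polylogarithmic $k$ and $r$. We expect $\CL$ to be such a logic, but we have not checked the embedding against its full syntax, and we claim the corollary only for the model defined here.

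\end{document}
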